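# Discretely observed diffusions as Poisson samples: Le Cam comparison for arbitrary measurable volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $n$ high-frequency observations of a scalar diffusion carry, up to a constant factor in $n$, the same information about the volatility $\sigma$ as a Poisson process with intensity $n\sigma^{-2}$. The comparison is in Le Cam's sense and is uniform over all Borel functions $\sigma$ between two positive constants. No smoothness is assumed, and an unknown bounded drift is allowed as a nuisance parameter. Minimax rates for bounded losses can therefore be read off from the Poisson model, whatever the submodel and the decision problem. The rate $n$ for the threshold of oscillating Brownian motion is one instance. The proof consists of two simulation schemes. One turns Poisson points into transitions of the unknown diffusion. The other extracts independent points from a single trajectory and removes their bias by a subcritical recursion.

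## 1 Introduction

Consider a weak solution of

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0. \tag{1.1}$$

The numbers $0<\alpha<\beta$, $B\ge0$ and $x_0$ are given. The drift is a Borel function with $|b|\le B$, and $\sigma$ belongs to

$$\Sigma=\{\sigma:\mathbb R\to[\alpha,\beta]\text{ Borel}\}.$$

A solution exists and its law $\mathbb P_{\sigma,b}$ is unique (Karatzas and Shreve, 1991, Section 5.5). We ask how much can be learned about $\sigma$ from

$$\mathbf X_n=(X_{k/n})_{0\le k\le n}.$$

For smooth $\sigma$, local averages of squared increments lead to the rates of nonparametric regression (Hoffmann, 1999; Jacod, 2000). An increment, however, mixes the values of $\sigma$ over a distance of order $n^{-1/2}$. Brutsche and Rohde (2025) showed that the data resolve much finer structure. For oscillating Brownian motion, where $b=0$ and $\sigma$ jumps once between two known values, the maximum likelihood estimator locates the jump at rate $n$ and has a Poisson-type limit. Brutsche, Hahn and Rohde (2026) treat unknown levels and growing time horizons. Both works rely on the explicit transition density. Their limiting log-likelihood is that of a Poisson process whose intensity is proportional to $\sigma^{-2}$. We prove that the link to this Poisson model extends to the whole of $\Sigma$ and to all decision problems at once.

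The appropriate language is Le Cam's deficiency. Classical equivalence theorems (Brown and Low, 1996; Nussbaum, 1996) need smoothness and fail without it (Brown and Zhang, 1998). The results for diffusions of Delattre and Hoffmann (2002), Genon-Catalot, Larédo and Nussbaum (2002), Dalalyan and Reiß (2006) and Genon-Catalot and Larédo (2014) concern the drift, with $\sigma$ known. The last of these papers singles out unknown $\sigma$ as an open problem. Reiß (2011) treats time-dependent volatility under noise. We allow the sample size to change by a constant factor, and in return need no regularity at all. For finitely many parameter values, such exchange rates between experiments are studied by Li and Liu (2026).

For experiments $\mathcal E=(P_\theta)$ and $\mathcal F=(Q_\theta)$, let

$$\delta(\mathcal E,\mathcal F)=\inf_M\sup_\theta\sup_A|(MP_\theta)(A)-Q_\theta(A)|,$$

where $M$ runs over Markov kernels. Write $\mathcal P_\lambda(J)$ for the experiment of observing a Poisson process with intensity $\lambda\sigma^{-2}(x)\,dx$ on an interval $J$.

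Fix a compact interval $J\subset(a_-,a_+)$. Inference on $J$ requires that the path has been there, so we condition on the observable event

$$A_n=\Big\{\min_kX_{k/n}\le a_-,\ \max_kX_{k/n}\ge a_+\Big\}.$$

Let $\mathcal D_n$ consist of the laws of $\mathbf X_n$ given $A_n$, indexed by $(\sigma,b)$. Let $\mathcal D_n^0$ be the subexperiment with $b=0$.

**Theorem 1.1.** *For every $\varepsilon>0$ there are $c,C,K>0$ such that, for all large $n$,*

$$\delta\big(\mathcal D_n,\mathcal P_{cn}(J)\big)\le\varepsilon\qquad\text{and}\qquad\delta\big(\mathcal P_{Cn}([x_0-K,x_0+K]),\mathcal D_n^0\big)\le\varepsilon .$$

*In both deficiencies, $\sigma$ ranges over all of $\Sigma$.*

If $\sigma$ is prescribed outside $J$, the Poisson points there can be simulated, and the second interval can be replaced by $J$. The theorem does not assert that $c=C$. It transfers rates and impossibility results, but not efficiency constants.

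**Statistical consequences.** Take any subset of $\Sigma$ whose members agree outside $J$, and any loss with values in $[0,1]$ that does not involve $b$. Both may depend on $n$. By Theorem 1.1, the minimax risks satisfy

$$R(\mathcal P_{Cn}(J))-\varepsilon\ \le\ R(\mathcal D_n)\ \le\ R(\mathcal P_{cn}(J))+\varepsilon. \tag{1.2}$$

The upper bound needs no restriction outside $J$. The kernels do not depend on the submodel, so adaptive procedures and honest confidence sets transfer as well. So do lower bounds proved with mixtures of alternatives. We record three illustrations.

**Corollary 1.2.** *Let $J=[0,1]$.*

*(a) Fix $\alpha\le\sigma_-<\sigma_+\le\beta$. Suppose only that $\sigma\le\sigma_-$ on $[0,\rho)$ and $\sigma\ge\sigma_+$ on $(\rho,1]$ for some $\rho\in J$. In $\mathcal D_n$, the minimax probability of missing $\rho$ by more than $r_n$ tends to $0$ if $nr_n\to\infty$. Its limit inferior is at least $1/2$ if $nr_n\to0$.*

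*(b) Let $\sigma_0$ be any Borel function with values in a compact subset of $(\alpha,\beta)$, and let $0<s\le1$. Test $\sigma=\sigma_0$ against the alternative that $f=\sigma^{-2}-\sigma_0^{-2}$ vanishes off $J$, satisfies $|f(x)-f(y)|\le|x-y|^s$ on $J$, and has $\|f\|_{L^2}\ge r_n$. In $\mathcal D_n$, the minimax sum of the error probabilities tends to $0$ if $n^{2s/(4s+1)}r_n\to\infty$, and to $1$ if $n^{2s/(4s+1)}r_n\to0$.*

*(c) Let $b=0$ and let $\sigma$ be prescribed outside $J$. Let $\mathcal E_n$ be the unconditional experiment generated by $(X_{k\Delta_n})_{k\le n}$, where $n\Delta_n\to\infty$, and put $\lambda_n=\sqrt{n/\Delta_n}$. For every $\varepsilon>0$ there are $c,C>0$ such that eventually*

$$\delta(\mathcal E_n,\mathcal P_{c\lambda_n}(J))\le\varepsilon,\qquad \delta(\mathcal P_{C\lambda_n}(J),\mathcal E_n)\le\varepsilon.$$

For $s<1/4$, the optimal test in (b) works at a spatial resolution finer than $1/n$. Part (c) identifies the rate $\sqrt{n/\Delta_n}$ of Brutsche, Hahn and Rohde (2026) as the effective sample size for every problem concerning $\sigma|_J$.

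**Overview of the proof.** Theorem 1.1 rests on two statements about the driftless process. We write $L_t^y$ for the semimartingale local time of $X$.

**Proposition 1.3.** *Let $b=0$ and $\xi>0$. There are $c=c(\alpha,\beta)>0$ and a randomized statistic $\Pi_n$ of $\mathbf X_n$ with the following property. For each $\sigma\in\Sigma$, after adjoining random variables independent of $(X_t)_{t\ge0}$, there is a Poisson process $\Pi^*$ on $J$ with intensity $c\xi n\sigma^{-2}$ such that*

$$\mathbb P\Big(\Pi_n\ne\Pi^*,\ \inf_{y\in J}L_1^y\ge\xi\Big)=O(n^{-1/2}).$$

*The bound is uniform in $\sigma$ and in intervals $J$ of bounded length.*

**Proposition 1.4.** *Let $b=0$ and $K\ge1$, and put*

$$\omega(K)=\mathbb P\Big(\beta\max\Big\{\sup_{t\le1}|W_t|,\ \sup_yL_1^y(W)\Big\}\ge K\Big).$$

*There are $C=C(\alpha,\beta)$ and a Markov kernel with the following property. Applied to a Poisson process on $[x_0-K,x_0+K]$ with intensity $CKn\sigma^{-2}$, it reproduces the law of $\mathbf X_n$ up to $2\omega(K)+O(n^{-1/2})$ in total variation, uniformly in $\sigma\in\Sigma$.*

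A transition has density $p(x,y)\sigma^{-2}(y)$. The factor $p$ is continuous, but it depends on the unknown $\sigma$. Since errors accumulate over $n$ steps, we do not replace $p$ by an estimate. We build bounded, exactly unbiased estimators of $p$ that use a bounded number of Poisson points on average. Rejection sampling then yields Proposition 1.4.

Proposition 1.3 is harder, because $p$ has to be removed before any Poisson points are available. A discrete Tanaka formula shows that observations collected until an empirical local time reaches a high level have an intensity nearly proportional to $\sigma^{-2}$. The defect can be filled exactly, at the price of a few further points with the target law. These are produced in the same way from later parts of the trajectory, and the resulting recursion dies out.

The elementary building blocks are Bernoulli factories (Keane and O'Brien, 1994; Nacu and Peres, 2005; Huber, 2016). Exact sampling from an unknown finite Markov chain goes back to Asmussen, Glynn and Thorisson (1992) and Lovász and Winkler (1995). For local time estimators based on crossings, see Jacod (1998) and Lejay and Pigato (2018).

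Section 2 deduces the theorem from the two propositions. Section 3 constructs the unbiased estimators, and Sections 4 and 5 prove the propositions. The appendices prove two auxiliary lemmas and Corollary 1.2.

## 2 Proof of Theorem 1.1

Write $\mathbb P=\mathbb P_{\sigma,0}$. Under $\mathbb P$ we have $X_t=\widetilde W_{[X]_t}$, where $\widetilde W$ is a Brownian motion started at $x_0$ and $\alpha^2t\le[X]_t\le\beta^2t$. With positive probability, $\widetilde W$ visits $a_--1$ and $a_++1$ before time $\alpha^2$. The largest oscillation of $X$ between observations tends to zero in probability, uniformly in $\sigma$. Hence $\mathbb P(A_n)\ge p_0>0$ for all large $n$ and all $\sigma$.

**The first inequality.** Let $Z$ be the Girsanov density of $\mathbb P_{\sigma,b}$ on $[0,1]$. Both $\mathbb EZ^2$ and $\mathbb EZ^{-1}$ are at most $e^{B^2/\alpha^2}$. By Cauchy–Schwarz, $\mathbb P_{\sigma,b}(A_n)\ge p_0^2e^{-B^2/\alpha^2}$. On the space of Proposition 1.3, define

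$$d\mathbb Q=\frac{Z\mathbf 1_{A_n}}{\mathbb P_{\sigma,b}(A_n)}\,d\mathbb P .$$

Then $\mathbb E(d\mathbb Q/d\mathbb P)^2\le M$, with $M$ independent of $n,\sigma,b$. Under $\mathbb Q$, the data have the law prescribed by $\mathcal D_n$, and the auxiliary variables remain independent of them.

Let $\tau$ be the first time at which $\widetilde W$ has visited both $a_-$ and $a_+$. On $A_n$ we have $\inf_JL_1^y\ge\inf_JL^y_\tau(\widetilde W)$. The right-hand side is almost surely positive, because Brownian local time is continuous and is positive in the interior of the range. Its law does not depend on $\sigma$. We may therefore choose $\xi$ such that

$$\mathbb P\big(A_n,\ \textstyle\inf_JL_1^y<\xi\big)\le\varepsilon^2/(8M).$$

Proposition 1.3 and Cauchy–Schwarz give $\mathbb Q(\Pi_n\ne\Pi^*)\le\varepsilon/2$ for large $n$.

Under $\mathbb Q$, the process $\Pi^*$ need not be Poisson. Thinning repairs this. Colour its points independently and uniformly with $k$ colours. Under $\mathbb P$, the colour classes are independent Poisson processes with intensity $(c\xi/k)n\sigma^{-2}$. Under $\mathbb Q$ they are exchangeable.

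The relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is at most $\log M$, and relative entropy with respect to a product measure is superadditive. The first class thus has relative entropy at most $(\log M)/k$. For large $k$, Pinsker's inequality puts its law within $\varepsilon/2$ of the Poisson law. Keeping each point of $\Pi_n$ with probability $1/k$ gives the required kernel.

**The second inequality.** Choose $k$ with $(1-p_0)^k\le\varepsilon/2$, and then $K$ with $2k\omega(K)\le\varepsilon/4$. Split a Poisson process of intensity $kCKn\sigma^{-2}$ into $k$ independent parts and apply Proposition 1.4 to each. Return the first simulated sample that lies in $A_n$, or an arbitrary value if there is none. The error in total variation is at most

$$(1-p_0)^k+2k\omega(K)+O(n^{-1/2}),$$

which is at most $\varepsilon$ for large $n$. ∎

## 3 The transition density and its unbiased evaluation

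In Sections 3–5 we take $b=0$ and pass to the process $t\mapsto\sqrt n\,X_{t/n}/\alpha$, again called $X$. It is observed at times $0,1,\dots,n$, and its local times are the old ones multiplied by $\sqrt n/\alpha$. The reciprocal $m$ of its squared volatility belongs to

$$\mathcal M=\{m:\mathbb R\to[\mu,1]\text{ Borel}\},\qquad\mu=\alpha^2/\beta^2 .$$

Intensity $\lambda m$ on the new scale means intensity $\lambda\alpha\sqrt n\,\sigma^{-2}$ on the old one. Constants $c,C,d>0$ depend only on $\alpha,\beta$ and on their subscripts, and may change between lines. Put $I_j=[j,j+1)$ and $\langle r\rangle=1+|r|$.

### 3.1 Analytic bounds

Under $\mathbb P_x$, the process $X$ is a time-changed Brownian motion started at $x$, with

$$t\le[X]_t\le t/\mu. \tag{3.1}$$

We use the following standard facts (Itô and McKean, 1965, Chapters 4 and 5). The generator $\mathcal L=(2m)^{-1}\partial^2$ is self-adjoint and nonpositive on $L^2(m\,dx)$. The transition law is $p_t(x,y)m(y)\,dy$, with $p_t$ symmetric and continuous. If $\tau_y$ is the hitting time of $y$, then

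$$p_t(x,y)=\mathbb E_x[p_{t-\tau_y}(y,y);\tau_y<t],\qquad \mathbb E_xL_1^y=\int_0^1p_t(x,y)\,dt. \tag{3.2}$$

Let $G_z=G_z^m$ be the Green function of $zm-\frac12\partial^2$. It is the kernel of $(z-\mathcal L)^{-1}$ with respect to $m\,dy$, and the Laplace transform of $p_t$ when $\operatorname{Re}z>0$. It scales as

$$G_z^m(x,y)=\ell^{-1}G_{z/\ell^2}^{m(\cdot/\ell)}(\ell x,\ell y). \tag{3.3}$$

Define

$$\rho_s^m(x,y)=-\log\mathbb E_xe^{-s\tau_y},\qquad \|f\|_*=\sup_I\Big|\int_If\Big|,$$

where $I$ runs over intervals of length at most one.

**Lemma 3.1.** *There are constants $c_1\in(0,1]$ and $C_0\ge2$ such that the following hold for $m,\nu\in\mathcal M$, $s\ge1$ and $R=|x-y|$.*

*(i) $|G_z(x,y)|\le C|z|^{-1/2}e^{-c_1|z|^{1/2}R}$ whenever $z\ne0$ and $|\arg z|\le3\pi/4$.*

*(ii) $\rho_s^m$ satisfies the triangle inequality and $\sqrt{2\mu s}\,R\le\rho_s^m(x,y)\le\sqrt{2s}\,R$. If $\operatorname{Re}z=s$, then $|G_z(x,y)|\le C|z|^{-1/2}e^{-\rho_s^m(x,y)}$.*

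*(iii) $|\rho_s^m(x,y)-\rho_s^\nu(x,y)|\le CsR\,\|m-\nu\|_*$.*

*(iv) $p_1(x,y)\ge e^{-C\langle R\rangle^2}$. If $R\ge1$, then also*

$$p_1(x,y)\ge e^{-CR}\min\big\{e^{s-\rho_s^m(x,y)}:s\in\mathbb N,\ 1\le s\le C_0R^2\big\}.$$

The proof is in Appendix A.

### 3.2 Coins

A *draw* from a subprobability measure returns a point according to that measure, and returns nothing with the remaining probability. The *oracle* $O_j$ answers each query with an independent draw from $\frac12m(y)\mathbf 1_{I_j}(y)\,dy$.

An *algorithm* is a measurable, almost surely terminating procedure that does not know $m$. It may use auxiliary randomness and may query oracles. Its *bill at $x$* is the sum of $\langle j-x\rangle^3$ over its queries, where $O_j$ is the oracle queried. Its *cost at $x$* is the $L^4$ norm of the bill, maximized over a specified set $\mathcal N\subset\mathcal M$. Changing $x$ to $x'$ multiplies the cost by at most $\langle x-x'\rangle^3$.

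An *$a$-coin* for a functional $f$ on $\mathcal N$ is an algorithm whose output has modulus at most $a$ and mean $f(m)$, for every $m\in\mathcal N$. We use two rules.

- **Mixing.** Suppose $f=\int f_t\,\pi(dt)$, where $f_t$ has an $a_t$-coin of cost $k_t$, and let $a\ge\int a_t\,|\pi|(dt)$. Draw $t$ from $a_t|\pi|(dt)/a$ and multiply the output of its coin by $(a/a_t)\,d\pi/d|\pi|$. Output zero if nothing is drawn. This is an $a$-coin for $f$, and the fourth power of its cost is at most $a^{-1}\int a_tk_t^4\,|\pi|(dt)$.
- **Integration against $m$.** If each $f_u$ has an $a$-coin, then $\int_{I_j}f_u\,m(u)\,du$ has a $2a$-coin. Query $O_j$ and double the output of the coin at the returned point, if there is one.

Costs are added with Burkholder's (1973) inequality. For nonnegative adapted $Y_i$,

$$\mathbb E\Big(\sum_iY_i\Big)^4\le C\,\mathbb E\Big(\sum_i\mathbb E_{i-1}Y_i\Big)^4+C\sum_i\mathbb EY_i^4. \tag{3.4}$$

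In particular, if $\mathbb E_{i-1}Y_i^4\le a_i^4$ with predictable $a_i\ge0$, then

$$\Big\|\sum_iY_i\Big\|_4\le C\Big\|\sum_ia_i\Big\|_4. \tag{3.5}$$

Thus a subroutine may be charged its cost each time it is called, at the expense of a constant factor. If $a_i=a$ is deterministic, the fourth-moment inequality for martingales gives

$$\mathbb P\Big(\sum_{i\le N}Y_i>2aN\Big)\le CN^{-2}. \tag{3.6}$$

**Lemma 3.2.** *Let $\epsilon\in(0,1/2]$, $\gamma\in(0,1]$ and $a>0$ be known. Each of the following conversions can be performed exactly from a random number $N$ of i.i.d. inputs.*

*(a) Bernoulli inputs with odds $r\le1-\epsilon$ yield a Bernoulli variable with mean $r$, with $\|N\|_4\le C\epsilon^{-2}$.*

*(b) Inputs in $[-1,1]$ with mean $\theta\ge\epsilon$ yield a Bernoulli variable with mean $\theta$, with $\|N\|_4\le C\epsilon^{-2}$.*

*(c) Draws from $\gamma\pi$, where $\pi$ has mass in $[\mu/4,3/4]$, yield a draw from $\pi$, with $\|N\|_4\le C/\gamma$.*

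*(d) Complex inputs of modulus at most $6a$, whose mean has modulus at most $a$, yield a variable of modulus at most $3a$ with the same mean, with $\|N\|_4\le C$.*

These are variants of known Bernoulli factories. Appendix B proves the moment bounds that we need.

### 3.3 Coins for the Green function

A single Neumann series around a known medium need not converge in a form that can be sampled. We therefore move from the known medium to $m$ in finitely many steps, and shrink the range of the estimator after each step. Nacu and Peres (2005) use analytic continuation in a related way for functions of one variable.

**Proposition 3.3.** *Let $\mathcal N\subset\mathcal M$ be convex and contain a known element $\nu$. Let $|z|\ge1/2$ and $|\arg z|\le3\pi/4$. Let $\rho$ be a known Borel function that satisfies the triangle inequality and $0\le\rho(u,v)\le2|z|^{1/2}|u-v|$. Assume that, for some $A\ge1$,*

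$$|G_z^m(u,v)|\le A|z|^{-1/2}\exp\big(-\rho(u,v)-|z|^{1/2}|u-v|/A\big)$$

*for all $m\in\mathcal N$ and all $u,v$. Then $G_z^m(x,y)$ has a $C_Ae^{-\rho(x,y)}$-coin on $\mathcal N$ whose cost at $x$ is at most $C_A(|z|+\langle x-y\rangle)^{d_A}$.*

*Proof.* Apply (3.3) with $\ell=\lceil|z|^{1/2}\rceil$. The assumptions on $\rho$ and $G_z$ are preserved. To emulate the $i$th oracle of $m(\cdot/\ell)$, query $O_{\lfloor i/\ell\rfloor}$, multiply the answer by $\ell$, and keep it only if it lies in $I_i$. This is a draw from $1/\ell$ times the desired measure, so Lemma 3.2(c) completes the emulation with $C\ell$ queries in $L^4$. It thus suffices to treat $1/4\le|z|\le1$.

Let $v(j)=e^{-\sqrt{|j|}}$. With $k=\min(|j|,|r-j|)$, we have $v(j)v(r-j)\le v(r)e^{-\sqrt k/2}$ and $\langle j\rangle\le\langle r\rangle\langle k\rangle$. Hence

$$\sum_{j\in\mathbb Z}v(j)v(r-j)\langle j\rangle^q\le C_q\langle r\rangle^qv(r),\qquad q\ge0. \tag{3.7}$$

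For a suitable $A'=A'(A)$, the function

$$w(j,j')=A'e^{-\rho(j,j')}v(j-j')$$

bounds $|G_z^m|$ on $I_j\times I_{j'}$ for every $m\in\mathcal N$. By the triangle inequality,

$$\sum_jw(j',j)w(j,j'')\le F\,w(j',j''),$$

where $F$ is $A'$ times the constant in (3.7) for $q=0$.

Set $M=\lceil24F\rceil$, and let $G^i$ be the Green function of $\nu+(i/M)(m-\nu)\in\mathcal N$. We show by induction on $i\le M$ that $G^i(x,y)$ has a $3w(\lfloor x\rfloor,\lfloor y\rfloor)$-coin with cost at most $C_{A,i}\langle x-y\rangle^{3i}$ at $x$. For $i=0$, the function is known.

Put $u_0=x$ and $u_{k+1}=y$. Iterating the resolvent identity gives the absolutely convergent series

$$G^{i+1}(x,y)=\sum_{k\ge0}\Big(-\frac zM\Big)^k\int\prod_{l=0}^kG^i(u_l,u_{l+1})\prod_{l=1}^k(m-\nu)(u_l)\,du_l .$$

With $j_0=\lfloor x\rfloor$ and $j_{k+1}=\lfloor y\rfloor$, draw $(k,j_1,\dots,j_k)$ from the subprobability weights

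$$2^{-k-1}\,\frac{\prod_{l=0}^kw(j_l,j_{l+1})}{F^k\,w(j_0,j_{k+1})}. \tag{3.8}$$

For each $l=1,\dots,k$, toss a fair coin. On heads, let $u_l$ be the answer of $O_{j_l}$ and give it weight $4$. On tails, take $u_l$ uniform on $I_{j_l}$ and give it weight $-2\nu(u_l)$. If any draw returns nothing, output zero. Otherwise multiply $(-z/M)^k$, these weights, and independent coins for the factors $G^i(u_l,u_{l+1})$, and divide by (3.8).

The result has mean $G^{i+1}(x,y)$. Its modulus is at most

$$6(24F/M)^kw(j_0,j_{k+1})\le6w(j_0,j_{k+1}).$$

Given the indices, its cost is at most $C_{A,i}(k+1)\max_{l\le k+1}\langle j_l-j_0\rangle^{3i+3}$. By (3.7) and the triangle inequality for $\rho$, the sum of $\langle j_l-j_0\rangle^q$ against the weights (3.8), at fixed $k$, is at most $C_q2^{-k}\langle x-y\rangle^q$. The total cost is therefore at most $C_{A,i}\langle x-y\rangle^{3i+3}$.

Lemma 3.2(d) reduces the bound $6w$ to $3w$ and multiplies the cost by a constant. This completes the induction, and the case $i=M$ is the assertion. ∎

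With $\operatorname{sgn}(0)=1$, define

$$D(x,u,y)=|u-y|-|x-y|-\operatorname{sgn}(x-y)(u-x).$$

It equals $2|u-y|$ if $x<y<u$ or $u<y\le x$, and is zero otherwise. For $H\ge0$, let

$$e_H(x,y)=\mathbb E_x\big(D(x,X_1,y)-H\big)^+.$$

**Corollary 3.4.** *There is a function $\kappa=\kappa^m$ such that, for all $x,y$ and $H\ge0$,*

$$p_1(x,y)=\mathbb E_x\big[D(x,X_1,y)\wedge H+e_H(x,y)+\kappa(x,y)-\kappa(X_1,y)\big]. \tag{3.9}$$

*On $\mathcal M$, both $p_1(x,y)$ and $\kappa(x,y)$ have $Ce^{-c|x-y|}$-coins, and $e_H(x,y)$ has a $Ce^{-c(H+|x-y|)}$-coin. Their costs, at $x$ or at $y$, are at most $C\langle x-y\rangle^d$.*

*Proof.* Let $\Gamma=\{1+re^{\pm3\pi i/4}:r\ge0\}$, oriented upwards, and put

$$h(z)=e^z\Big(\frac1{1-e^z}+\frac1z\Big).$$

The singularity at zero is removable, and the poles $2\pi ik$, $k\neq0$, lie to the right of $\Gamma$. By the spectral theorem, $e^{\mathcal L}$ and $h(\mathcal L)$ have the continuous kernels

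$$p_1=\frac1{2\pi i}\int_\Gamma e^zG_z\,dz,\qquad\kappa_1=\frac1{2\pi i}\int_\Gamma h(z)G_z\,dz .$$

By Lemma 3.1(i), Proposition 3.3 applies on $\Gamma$ with $\mathcal N=\mathcal M$ and $\rho(u,v)=c_1|z|^{1/2}|u-v|/2$. Both $e^z$ and $h(z)$ decay exponentially along $\Gamma$. Mixing gives coins of the stated kind for $p_1$ and $\kappa_1$.

Next, write

$$e_H(x,y)=\sum_j\int_{I_j}(D(x,u,y)-H)^+p_1(x,u)m(u)\,du.$$

The first factor of the integrand is at most $2|u-x|$, and it vanishes unless $|u-x|\ge\max(H/2,|x-y|)$. Integration against $m$ and mixing give the coin for $e_H$.

By Tanaka's formula and (3.2), $e_0=\int_0^1p_t\,dt$. Let $P=e^{\mathcal L}$ act on the first variable. Since $(1-e^z)h(z)=e^z-\int_1^2e^{tz}\,dt$, we have $(1-P)\kappa_1=p_1-Pe_0$. This holds pointwise by continuity. Hence $\kappa=\kappa_1-e_0$ satisfies $(1-P)\kappa=p_1-e_0$, which is (3.9). ∎

## 4 Proof of Proposition 1.3

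### 4.1 One block of the trajectory

The key step produces an exact, though heavily thinned, oracle answer. On average it consumes far fewer answers than it produces.

**Lemma 4.1.** *Let $\Lambda$ be a sufficiently large integer and $T=\Lambda^5$. There are $\gamma\in[\Lambda/T,1]$ and, for each $j$, an algorithm with input $(X_0,\dots,X_T)$ that has the following property. For every $m\in\mathcal M$ and every starting point in $I_j$, its output is a draw from $\frac\gamma2m\mathbf 1_{I_j}\,dy$, and its bill $Y$ at $j$ satisfies*

$$\mathbb EY+\mathbb EY^4\le C\gamma\Lambda^{-1/2}.$$

*Here $C$ does not depend on $\Lambda$.*

*Proof.* Put $H=\sqrt\Lambda$. For $y\in I_j$, define

$$\ell_k(y)=\sum_{i=1}^kD(X_{i-1},X_i,y)\wedge H,\qquad k(y)=T\wedge\min\{k:\ell_k(y)\ge\Lambda\},$$

$$V(y)=\sum_{k=1}^{k(y)}e_H(X_{k-1},y)+\kappa(X_0,y)-\kappa(X_{k(y)},y).$$

Summing (3.9) up to the bounded stopping time $k(y)$ gives

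$$\mathbb E\sum_{k=1}^{k(y)}p_1(X_{k-1},y)=\mathbb E\big[\ell_{k(y)}(y)+V(y)\big]. \tag{4.1}$$

For a fixed path, $V(y)$ is a functional of $m$. Since $Te^{-cH}$ is bounded in $\Lambda$, Corollary 3.4 and mixing provide an $A_0$-coin $\widehat V(y)$ for it, with cost at most $C$ at $j$. The constants $A_0$ and $C$ depend neither on the path nor on $\Lambda$.

Let $N$ count the indices $k\le T$ with $X_{k-1}<j$ and $X_k>j+2$. Each such step adds at least one to $\ell_k(y)$ for every $y\in I_j$. Also $\ell_{k(y)}(y)\le\Lambda+H$. Consequently

$$U(y):=\Lambda+H+A_0-\ell_{k(y)}(y)-\widehat V(y)$$

lies between $0$ and

$$U^*:=H+2A_0+\Lambda\mathbf 1_{\{N<\Lambda\}}.$$

We claim that $\mathbb P(N<\Lambda)\le C/\Lambda$. Let $S_0=0$, and let $S_{i+1}$ be the first visit to $j$ after $S_i+3$. By (3.1) and Lemma 3.1(iv), for each $i\ge1$ the interval $[S_i,S_i+3]$ contains a counted step with conditional probability at least $c$. Thus the first $M=\lceil C\Lambda\rceil$ of these intervals contain $\Lambda$ counted steps, except with probability $e^{-c\Lambda}$. By (3.1) and the reflection principle, $\mathbb P(S_{i+1}-S_i>t)\le Ct^{-1/2}$. Hence

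$$\mathbb P(S_{M+1}>T)\le CM^{3/2}T^{-1/2}\le C/\Lambda.$$

The claim follows, and so $\mathbb EU^*\le C\sqrt\Lambda$.

The algorithm chooses one of two branches with equal probability.

1. Choose $k$ uniformly from $\{1,\dots,T\}$. Return $X_k$ if $X_k\in I_j$ and $\ell_{k-1}(X_k)<\Lambda$.
2. With probability $2U^*/T\le1$, query $O_j$. If it returns $y$, generate $\widehat V(y)$ and return $y$ with probability $U(y)/U^*$.

In all other cases it returns nothing. By (4.1), the first branch contributes the density

$$\frac{m(y)}{2T}\,\mathbb E\big[\ell_{k(y)}(y)+V(y)\big]$$

on $I_j$. The second contributes

$$\frac{m(y)}{2T}\,\mathbb E\big[\Lambda+H+A_0-\ell_{k(y)}(y)-V(y)\big].$$

Their sum is $\gamma m(y)/2$, where $\gamma=(\Lambda+H+A_0)/T$.

Oracles are queried with probability $\mathbb EU^*/T\le C\gamma\Lambda^{-1/2}$. Given that they are queried, the bill has $L^4$ norm at most $C$. ∎

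### 4.2 Answering the queries from later blocks

Cut time into blocks $[iT,(i+1)T]$. Call $\lfloor X_{iT}\rfloor$ the *position* of a block and $\lfloor X_{iT}\rfloor+\zeta_i$ its *owner*. Here the $\zeta_i$ are i.i.d., are revealed at time $iT$, and have $\mathbb P(\zeta_i=r)$ proportional to $\langle r\rangle^{-2}$ on $\mathbb Z$.

Each integer $j$ has a *worker*, who uses only blocks with owner $j$. A worker executes the following recursive procedure sequentially. Computation takes no time.

- $\mathsf{Get}(j',0)$ queries $O_{j'}$. We call this a *genuine* query.
- For $h\ge1$, $\mathsf{Get}(j',h)$ applies Lemma 3.2(c) to the outputs of successive *attempts*. An attempt waits for the worker's next block with position $j'$. At the end of that block it runs the algorithm of Lemma 4.1, and answers each query to $O_{j''}$ by calling $\mathsf{Get}(j'',h-1)$.

For now, the workers use the infinite trajectory.

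**Claim I.** *Let $y\in I_j$. Worker $j$ almost surely obtains the block that an attempt at $j'$ waits for. Given the past, the increase of $L^y$ up to the end of that block has $L^4$ norm at most $C_\Lambda\langle j'-j\rangle^3$.*

Let $S_0$ be the time at which the wait begins, and let $S_{i+1}$ be the first visit to $j'$ after $S_i+3T$. For $i\ge1$, consider the first block that starts after $S_i+1$. It ends by time $S_i+3T$. By (3.1) and Lemma 3.1(iv), it has the right position and owner with conditional probability at least $c_\Lambda\langle j'-j\rangle^{-2}$. The number of cycles needed therefore has $L^4$ norm at most $C_\Lambda\langle j'-j\rangle^2$.

The local time at $y$ gained in time $3T$ has $L^4$ norm at most $C_\Lambda$. The amount gained from then until the next visit to $j'$ is dominated by an exponential variable with mean $2|y-j'|$. Now (3.5) proves the claim.

**Claim II.** *Given the worker's past, including the trajectory so far, $\mathsf{Get}(j',h)$ terminates and returns a draw from $\frac12m\mathbf 1_{I_{j'}}\,dy$.*

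Use induction on $h$. Given its starting point, the block used by an attempt is a fresh piece of the diffusion. The queries of that attempt are answered after the block has ended. By the induction hypothesis, the answers therefore behave as independent oracle answers. By Lemma 4.1, the conditional law of the attempt's output is $\frac\gamma2m\mathbf 1_{I_{j'}}\,dy$, whatever the starting point. Successive outputs are thus i.i.d., and Lemma 3.2(c) applies.

**Claim III.** *One can fix $\Lambda=\Lambda(\alpha,\beta)$ and $C_1=C_1(\alpha,\beta)$ so that the following holds for all $h$, conditionally on the past. A call $\mathsf{Get}(j,h)$ by worker $j$ makes at most $2^{-h}$ genuine queries in expectation. For $y\in I_j$, the increase of $L^y$ during the call has $L^4$ norm at most $C_1$.*

A call $\mathsf{Get}(j',h)$ with $h\ge1$ makes $N$ direct attempts, where $\|N\|_4\le C/\gamma$. Let $\bar Y$ be the sum of their bills at $j'$. By (3.4) and Lemma 4.1,

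$$\mathbb E\bar Y^4\le C(\gamma\Lambda^{-1/2})^4\,\mathbb EN^4+C\gamma\Lambda^{-1/2}\,\mathbb EN\le C\Lambda^{-1/2}.$$

Now give each attempt at $j''$ the weight $\langle j''-j'\rangle^3$, including all nested attempts. Let $z_h$ be the least uniform bound for the conditional $L^4$ norm of the total weight. Then $z_0=0$, and (3.5) gives

$$z_h\le C/\gamma+C\Lambda^{-1/8}z_{h-1}.$$

Fix $\Lambda$ so large that the last coefficient and $\mathbb E\bar Y$ are both at most $1/2$. Then $z_h\le2C/\gamma$ for all $h$. The expected number of calls is at least halved at each level of the recursion, which bounds the genuine queries. Claim I and (3.5) give the bound on local time.

**Claim IV.** *Suppose that finitely many workers $j$ each call $\mathsf{Get}(j,h)$ a fixed number of times. Then all the outputs are independent.*

For $t\in\mathbb N_0$, define a hybrid system. It follows the true system up to time $tT$. From then on, every attempt that is still waiting for its block, and every later attempt, is replaced by an independent draw from its target measure $\frac\gamma2m\mathbf 1_{I_{j'}}\,dy$. In hybrid $0$, the outputs are independent.

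To compare hybrids $t$ and $t+1$, condition on the history of the whole system up to time $tT$, including $\zeta_t$. Block $t$ is used by at most one waiting attempt, and the history determines which one. If there is none, the two hybrids agree.

Otherwise, hybrid $t+1$ runs this attempt on block $t$ and answers its queries from independent ideal draws. By Lemmas 3.2(c) and 4.1, the output has the same conditional law as the ideal draw used in hybrid $t$. In both hybrids, the remaining computation depends only on this output, the conditioned history and fresh independent variables. So all hybrids give the same joint law of outputs.

The true system terminates almost surely. It therefore agrees with hybrid $t$ with probability tending to one as $t\to\infty$, and the claim follows.

### 4.3 Finalizing the proof

The rescaled interval $J$ meets $O(\sqrt n)$ cells $I_j$. Choose $y_j\in I_j\cap J$ for each of them. Let the corresponding worker call $\mathsf{Get}(j,h)$ exactly $N$ times, where

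$$N=\Big\lfloor\frac{\xi\sqrt n}{3\alpha C_1}\Big\rfloor,\qquad h=\lceil2\log_2n\rceil .$$

Take independent Poisson variables $N_j$ with mean $N/2$, and superpose the first $N_j$ outputs of each worker. If $N_j>N$, supply the missing outputs by genuine queries. By Claims II and IV, the result is a Poisson process with intensity $Nm/4$. Restricting to $J$, thinning and returning to the original scale gives $\Pi^*$.

The statistic $\Pi_n$ performs the same computation with the same auxiliary variables. It returns the empty configuration if a genuine query, or an observation after time $n$, is needed.

Let $t_j$ be the time at which worker $j$ finishes. By Claim III and (3.6), except with probability $CN^{-2}$,

$$L_{t_j}^{y_j}\le2C_1N<\xi\sqrt n/\alpha .$$

On the event in Proposition 1.3 we have $L_n^{y_j}\ge\xi\sqrt n/\alpha$, and hence $t_j<n$. The probability that this event occurs and $\Pi_n\ne\Pi^*$ is therefore at most

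$$O(\sqrt n)\,\big(CN^{-2}+N2^{-h}+e^{-cN}\big)=O(n^{-1/2}).\qquad∎$$

## 5 Proof of Proposition 1.4

### 5.1 One transition

Rejection sampling needs nonnegative estimators of $p_1(x,y)$. Lemma 3.2(b) supplies them cheaply only if the range of the coin is not much larger than $p_1(x,y)$. For distant $x$ and $y$, we achieve this by integrating along a line through an approximate saddle point. A pilot estimate $\nu$ serves to locate that point and causes no bias.

**Lemma 5.1.** *Let $\nu\in\mathcal M$ be known and let $\eta>0$ be sufficiently small. On $\mathcal N=\{m\in\mathcal M:\|m-\nu\|_*\le\eta\}$, there is for every $x$ an algorithm of cost at most $C$ at $x$ whose output has the law*

$$\mathbb P_x\big(X_1\in\cdot\ \big|\ |X_1-x|\le\eta^{-1/3}\big).$$

*Proof.* Let $R=|x-y|\le\eta^{-1/3}$. We first construct a Bernoulli variable with mean $p_1(x,y)/a(x,y)$, where $a$ is known and

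$$a(x,y)\le Ce^{-\mu R^2/4},\qquad(\text{cost at }x)^4\le Ce^{\mu R^2/8}. \tag{5.1}$$

For $R\le1$, this follows from Corollary 3.4, Lemma 3.1(iv) and Lemma 3.2(b).

For $R>1$, let $s$ be the smallest minimizer of $e^{s-\rho_s^\nu(x,y)}$ among the integers in $[1,C_0R^2]$, and call the minimum $Q$. Comparing with $\lceil\mu R^2/2\rceil$ and using Lemma 3.1(ii)–(iv), we get

$$Q\le e^{1-\mu R^2/2},\qquad p_1(x,y)\ge e^{-CR}Q\quad(m\in\mathcal N). \tag{5.2}$$

The second bound uses $R^3\eta\le1$.

Fix a small $\epsilon>0$ and let $\operatorname{Re}z=s$. The geometric mean of the bounds in Lemma 3.1(i) and (ii), with weights $\epsilon$ and $1-\epsilon$, is

$$|G_z^m(u,v)|\le C|z|^{-1/2}\exp\big(-(1-\epsilon)\rho_s^m(u,v)-\epsilon c_1|z|^{1/2}|u-v|\big).$$

We have $\sqrt s\,\eta\le C\eta^{2/3}$. For small $\eta$, Lemma 3.1(iii) therefore shows that replacing $\rho_s^m$ by $\rho_s^\nu$ uses up at most a third of the last term. So Proposition 3.3 applies, with $A=C_\epsilon$ and

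$$\rho(u,v)=(1-\epsilon)\rho_s^\nu(u,v)+\tfrac13\epsilon c_1|z|^{1/2}|u-v| .$$

The inversion formula

$$p_1(x,y)=\frac1{2\pi}\int_{\mathbb R}e^{s+it}G_{s+it}(x,y)\,dt$$

converges absolutely. The factor $\exp(-\epsilon c_1|z|^{1/2}R/3)$ absorbs every power of $|z|$. Mixing thus gives an $a$-coin for $p_1(x,y)$ of cost at most $C_\epsilon R^{d_\epsilon}$, where

$$a=C_\epsilon e^{s-(1-\epsilon)\rho_s^\nu(x,y)}\le C_\epsilon e^{C\epsilon R^2}Q .$$

By (5.2), $p_1/a\ge c_\epsilon e^{-CR-C\epsilon R^2}$. Apply Lemma 3.2(b) to the real part of the coin, divided by $a$. This gives the Bernoulli variable at cost $C_\epsilon e^{C\epsilon R^2}$. The constants in the exponents do not depend on $\epsilon$, so (5.1) holds once $\epsilon=\epsilon(\alpha,\beta)$ is small enough.

Let $\bar a_j$ be the supremum over $y\in I_j$ of the bound for $a(x,y)$ in (5.1). Then $\bar a=\sum_j\bar a_j$ lies in $[c,C]$. A round of the sampler chooses $j$ with probability $\bar a_j/\bar a$ and queries $O_j$. If a point $y$ with $|y-x|\le\eta^{-1/3}$ is returned, then with probability $a(x,y)/\bar a_j$ the Bernoulli variable is generated, and $y$ is accepted if it equals one.

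An accepted point has subprobability density

$$(2\bar a)^{-1}p_1(x,y)m(y)\mathbf 1_{\{|y-x|\le\eta^{-1/3}\}},$$

whose mass is at least $c$. By (5.1), a round has cost at most $C$. Repeat rounds until a point is accepted, and apply (3.5). ∎

### 5.2 Finalizing the proof

After rescaling, the observation window has radius $K\sqrt n/\alpha$. Replace $m$ by $1$ outside the window. This changes the law of the data by at most $\omega(K)$, and it allows us to simulate Poisson points outside the window. By independent marking, split the Poisson process into independent *layers* of intensity $m/2$.

**The pilot.** Put $\eta=n^{-1/8}$ and reserve $\lceil2\sqrt n\rceil$ layers. Use them to form a histogram estimator of $m$ on the window, with bin lengths in $[\eta/8,\eta/4]$. Clip it to $[\mu,1]$, extend it by $1$, and call it $\nu$.

By Chernoff's bound, all bin averages of $m$ are estimated to within $\eta/2$, except with probability $O(e^{-cn^{1/8}})$. An interval cuts at most two bins, so on this event $\|m-\nu\|_*\le\eta$. We condition on such a pilot.

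**The oracles.** Among layers with at most one point in $I_j$, the odds of one point against none are $\frac12\int_{I_j}m\le\frac12$. Lemma 3.2(a) gives a Bernoulli variable with this mean. If it equals one, return the point of the next layer that has exactly one point in $I_j$. This answers a query to $O_j$, and the number of layers consumed on $I_j$ has bounded $L^4$ norm.

**The chain.** Suppose first that infinitely many layers are available, and apply Lemma 5.1 $n$ times. By (3.1), the law of the resulting chain is within $Cne^{-c\eta^{-2/3}}$ of that of $(X_0,\dots,X_n)$. It remains to bound the number of layers used.

Except with probability $\omega(K)$, the diffusion stays in the window and $\sup_yL_n^y\le K\sqrt n/\alpha$. Whenever $X_k\in I_i$, we have $L_{k+1}^i-L_k^i\ge1$ with conditional probability at least $c$. Put $N=\lceil CK\sqrt n\rceil$ with $C$ large. Outside a further event of probability $O(\sqrt n\,e^{-cN})$, no cell contains more than $N$ of the points $X_0,\dots,X_{n-1}$. The same statement holds for the simulated chain, up to the total variation error above.

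Charge $\langle j-i\rangle^3$ whenever a transition from $I_i$ consumes a layer on $I_j$. By Lemma 5.1, (3.5) and (3.6), the total charge for the first $N$ transitions from $I_i$ is at most $CN$, except with probability $CN^{-2}$. This holds for all $O(\sqrt n)$ cells of the window, except with probability $O(n^{-1/2})$. On these events, the number of layers consumed on any cell $I_j$ is at most

$$\sum_i\langle j-i\rangle^{-3}\,CN\le CK\sqrt n .$$

Intensity $CK\sqrt n\,m$ therefore suffices, which is $CKn\sigma^{-2}$ on the original scale. If the procedure runs out of layers or fails to terminate, let the kernel return a fixed value. Adding the errors gives $2\omega(K)+O(n^{-1/2})$. ∎

## A Proof of Lemma 3.1

(i) We use the exponential weights of Combes and Thomas (1973). By (3.3), assume $z=e^{i\theta}$. The form

$$\mathfrak a(u,\varphi)=\tfrac12\int u'\bar\varphi'+z\int mu\bar\varphi$$

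satisfies $\operatorname{Re}(e^{-i\theta/2}\mathfrak a(u,u))\ge c\|u\|_{H^1}^2$. The function $u=G_z(\cdot,y)\in H^1$ solves $\mathfrak a(u,\varphi)=\overline{\varphi(y)}$.

Let $\phi=|\cdot-y|\wedge N$ and $\psi=e^{c_1\phi}u$, and take $\varphi=e^{2c_1\phi}u$. Then

$$|\mathfrak a(u,\varphi)-\mathfrak a(\psi,\psi)|\le Cc_1\|\psi\|_{H^1}^2.$$

For small $c_1$, it follows that $c\|\psi\|_{H^1}^2\le|\psi(y)|\le C\|\psi\|_{H^1}$. Hence $\|\psi\|_\infty\le C$. Let $N\to\infty$.

(ii) The two-sided bound follows from (3.1) and the Laplace transform of Brownian hitting times. The triangle inequality follows from the strong Markov property. By (3.2), $G_z(x,y)=G_z(y,y)\,\mathbb E_xe^{-z\tau_y}$, and (i) bounds the first factor.

(iii) By reflection, assume $x<y$. Then $\rho_s^m(x,y)=\int_x^yk^m$, where $k^m$ is the logarithmic derivative of the positive increasing solution of $f''=2smf$ that vanishes at $-\infty$. By (ii), $\sqrt{2\mu s}\le k^m\le\sqrt{2s}$. Moreover $(k^m)'=2sm-(k^m)^2$ almost everywhere. Subtracting the equation for $\nu$ gives

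$$k^m(u)-k^\nu(u)=2s\int_{-\infty}^u\chi(v)(m-\nu)(v)\,dv,\qquad\chi(v)=\exp\Big(-\int_v^u(k^m+k^\nu)\Big).$$

The function $\chi$ is increasing and is at most $e^{-c(u-v)}$. Integration by parts bounds the integral in absolute value by

$$\|m-\nu\|_*\int_{-\infty}^u(1+u-v)\,d\chi(v)\le C\|m-\nu\|_*.$$

Integrate over $u\in[x,y]$.

(iv) By Cauchy–Schwarz and (3.1), for a large constant $r$,

$$p_1(y,y)=\int p_{1/2}(y,u)^2m(u)\,du\ge\frac{\mathbb P_y(|X_{1/2}-y|\le r)^2}{2r}\ge c.$$

By the spectral theorem, $p_t(y,y)$ decreases in $t$. Thus (3.2) gives $p_1(x,y)\ge c\,\mathbb P_x(\tau_y<1)$. Together with (3.1), this proves the first bound.

For the second, tilt $\mathbb P_x$ by $e^{-s\tau_y}$ and write $\mathbb E^{(s)}$ for the tilted expectation. Split the passage from $x$ to $y$ into $\lceil R\sqrt s\rceil$ passages over distances at most $s^{-1/2}$. Their durations remain independent under the tilt. By (ii), each has Laplace transform at least $e^{-\sqrt2}$ at $s$. Its $l$th tilted moment is therefore at most $Cs^{-l}$ for $l=1,2$. Consequently

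$$\mathbb E^{(s)}\tau_y\le CRs^{-1/2},\qquad\operatorname{Var}^{(s)}\tau_y\le V_s^2:=CRs^{-3/2},$$

where we take $C\ge1$.

The continuous function $\mathbb E^{(s)}\tau_y+2V_s$ exceeds one at $s=1$. It is at most one at $s=C_0R^2/2$ if $C_0$ is large. Choose $s$ in between at which it equals one. By Chebyshev's inequality, $\tau_y\in(1-4V_s,1)$ with tilted probability at least $3/4$. Hence

$$\mathbb P_x(\tau_y<1)\ge\tfrac34\,e^{s-\rho_s^m(x,y)-4sV_s},\qquad sV_s\le CR .$$

Rounding $s$ up to an integer loses at most a factor $e$. ∎

## B Proof of Lemma 3.2

(a) We adapt the random walk construction of Huber (2016). For $i\ge0$, put

$$q_i=1-\epsilon(1-2^{-i}),\qquad r_i=r/q_i\le1,\qquad k_i=\lceil4^{i+1}/\epsilon\rceil.$$

Discarding each zero with probability $1-q_i\le1/2$ produces inputs with odds $r_i$.

Start a walk $S$ at $1$. In stage $i$, use inputs with odds $r_i$, and step down on a one and up on a zero. If $S$ hits $0$, output one. If it hits $k_i$, pass to stage $i+1$ with probability $(q_{i+1}/q_i)^{k_i}$, and otherwise output zero.

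The quantity $r_i^S$, set to zero after output zero and with $0^0=1$, is a martingale with values in $[0,1]$. It starts at $r$ and ends at the output. In stage $i$, the process $S^2$ has drift at least one. The stage therefore lasts at most $k_i^2$ steps in expectation from any starting point, and at most $Ck_i^2$ steps in $L^4$. Stage $i\ge1$ is reached with probability at most $e^{-2^i}$. Hence

$$\|N\|_4\le C\epsilon^{-2}\sum_{i\ge0}16^ie^{-2^i/4}\le C\epsilon^{-2}.$$

(b) Convert the inputs into Bernoulli variables with mean $q=(1+\theta)/2$. Their complements have odds $r=(1-q)/q\le1-\epsilon$. Apply (a) and use $\theta=q(1-r)$.

(c) Let $\theta$ be the mass of $\pi$. Repeat the following round until it records a value. With probability $1/2$, take an input and record one if it is a point. Otherwise record zero with probability $\gamma$. A round records a value with probability at least $\gamma/2$, and the value has odds $\theta\le3/4$. Part (a) gives a Bernoulli variable with mean $\theta$. If it equals one, return the next point among the inputs. The bound on $N$ follows from (3.5).

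(d) Treat the real and imaginary parts separately. If a real input $Y$ has mean $f$, then $(Y+2a)/(8a)$ lies in $[-1,1]$ and has mean at least $1/8$. Parts (b) and (c), the latter with $\gamma=1/2$, give a Bernoulli variable $Y'$ with mean $(f+2a)/(4a)\in[1/4,3/4]$. Return $4aY'-2a$. The complex output has modulus $2\sqrt2\,a\le3a$. ∎

## C Proof of Corollary 1.2

By Theorem 1.1, it suffices to prove (a) and (b) in $\mathcal P_\lambda(J)$, with $\lambda$ in place of $n$. These arguments are classical. For (b), compare Ingster and Kutoyants (2007) and Fromont, Laurent and Reynaud-Bouret (2011). Write $\Pi$ for the Poisson process and $r=r_n$.

(a) Let $\hat\rho$ maximize

$$t\mapsto\Pi([0,t])-\tfrac12\lambda t(\sigma_-^{-2}+\sigma_+^{-2}).$$

Moving away from $\rho$ in either direction, this process has drift at most $-c\lambda$ and variance at most $C\lambda$ per unit length. Doob's inequality on dyadic shells gives $\mathbb P(|\hat\rho-\rho|>r)\le C/(\lambda r)$. For the lower bound, two step functions whose thresholds are $3r$ apart give laws within $C\lambda r$ in total variation.

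(b) We may assume $r\le1$. Take $k\asymp r^{-1/s}$ equal bins, fine enough that the bin averages $f_i$ of any alternative satisfy $t^2:=k^{-1}\sum_if_i^2\ge r^2/4$. Let $N_i$ be the bin counts and $\lambda_i$ their null means. The statistic

$$\sum_i\big((N_i-\lambda_i)^2-N_i\big)$$

has mean $\lambda^2t^2/k$ and variance at most $C(\lambda^2/k+\lambda^3t^2/k^2)$, with $t=0$ under the null. Reject when it exceeds $\lambda^2r^2/(8k)$. By Chebyshev's inequality, both errors tend to zero if $\lambda^2r^{4+1/s}\to\infty$.

Conversely, place tent functions $\phi_i$ of height $\asymp r$, with independent random signs, on $k\asymp r^{-1/s}$ bins. Take the bins wide enough for the Hölder condition to hold. Under the null, the likelihood ratio of this mixture has second moment

$$\prod_i\cosh\Big(\lambda\int\phi_i^2\sigma_0^2\Big)\le\exp\big(C\lambda^2r^{4+1/s}\big).$$

This tends to one if $\lambda^2r^{4+1/s}\to0$.

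(c) Put $T_n=n\Delta_n$. The process $x_0+T_n^{-1/2}(X_{tT_n}-x_0)$ has volatility in $\Sigma$ and is observed at times $k/n$. The image of $J$ shrinks to $x_0$. By time change and the continuity of Brownian local time, there is $\xi>0$ such that, eventually and uniformly in $\sigma$, the local time on this image is at least $\xi$ with probability at least $1-\varepsilon/2$.

Apply Proposition 1.3 with this $\xi$, and Proposition 1.4 with $2\omega(K)\le\varepsilon/2$. On returning to the original scale, the factor $n$ in the intensities becomes $n/\sqrt{T_n}=\lambda_n$. ∎

## References

Asmussen, S., Glynn, P. W. and Thorisson, H. (1992). Stationarity detection in the initial transient problem. *ACM Trans. Model. Comput. Simul.* **2**, 130–157.

Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.* **24**, 2384–2398.

Brown, L. D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. *Ann. Statist.* **26**, 279–287.

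Brutsche, J., Hahn, S. and Rohde, A. (2026). Self-organized regime switching in null-recurrent dynamics. arXiv:2604.25368.

Brutsche, J. and Rohde, A. (2025). The level of self-organized criticality in oscillating Brownian motion: $n$-consistency and stable Poisson-type convergence of the MLE. arXiv:2503.07022.

Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* **1**, 19–42.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* **34**, 251–270.

Dalalyan, A. and Reiß, M. (2006). Asymptotic statistical equivalence for scalar ergodic diffusions. *Probab. Theory Related Fields* **134**, 248–282.

Delattre, S. and Hoffmann, M. (2002). Asymptotic equivalence for a null recurrent diffusion. *Bernoulli* **8**, 139–174.

Fromont, M., Laurent, B. and Reynaud-Bouret, P. (2011). Adaptive tests of homogeneity for a Poisson process. *Ann. Inst. Henri Poincaré Probab. Stat.* **47**, 176–213.

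Genon-Catalot, V. and Larédo, C. (2014). Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. *Ann. Statist.* **42**, 1145–1165.

Genon-Catalot, V., Larédo, C. and Nussbaum, M. (2002). Asymptotic equivalence of estimating a Poisson intensity and a positive diffusion drift. *Ann. Statist.* **30**, 731–753.

Hoffmann, M. (1999). $L_p$ estimation of the diffusion coefficient. *Bernoulli* **5**, 447–481.

Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* **25**, 577–591.

Ingster, Yu. I. and Kutoyants, Yu. A. (2007). Nonparametric hypothesis testing for intensity of the Poisson process. *Math. Methods Statist.* **16**, 217–245.

Itô, K. and McKean, H. P. (1965). *Diffusion Processes and their Sample Paths.* Springer.

Jacod, J. (1998). Rates of convergence to the local time of a diffusion. *Ann. Inst. Henri Poincaré Probab. Stat.* **34**, 505–544.

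Jacod, J. (2000). Non-parametric kernel estimation of the coefficient of a diffusion. *Scand. J. Stat.* **27**, 83–96.

Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. *ACM Trans. Model. Comput. Simul.* **4**, 213–219.

Lejay, A. and Pigato, P. (2018). Statistical estimation of the oscillating Brownian motion. *Bernoulli* **24**, 3568–3602.

Li, Z. and Liu, T. (2026). Ranking experiments under sequential sampling. arXiv:2608.19897.

Lovász, L. and Winkler, P. (1995). Exact mixing in an unknown Markov chain. *Electron. J. Combin.* **2**, R15.

Nacu, Ş. and Peres, Y. (2005). Fast simulation of new coins from old. *Ann. Appl. Probab.* **15**, 93–115.

Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* **24**, 2399–2430.

Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* **39**, 772–802.
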